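\documentclass[prx,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\br}{{\bf r}}

\begin{document}
\title{\bf No disorder distribution stabilizes the semimetal phase of three dimensional lattice Dirac fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disorder driven semimetal to metal transition of three dimensional Dirac fermions is believed to be rounded by rare resonances. Existing bounds and controlled calculations tune these resonances with a continuously distributed potential. They do not cover discrete distributions such as binary disorder, for which the transition looks sharpest in simulations. We prove two results for the standard lattice model that require neither a probability density nor finite moments. First, no nonconstant single site distribution gives a semimetal phase. The number of states within $\eta$ of the node, averaged over a suitable interval of disorder strengths, is not $o(\eta^2)$, whereas a semimetal requires $\eta^3$. For symmetric binary disorder this holds on every interval of strengths below the opening of a gap. Second, in a two species alloy of any disorder strength, the density of states at charge neutrality is strictly positive for almost every concentration, and we bound the integral of its inverse.
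\end{abstract}

\maketitle

\section{Introduction}
A continuous phase transition is expected to forget the microscopic model from which it came. In a disordered system the details to be forgotten include the probability distribution of the randomness, and universality is often tested by comparing two convenient distributions. Such a test is safe when typical configurations control the physics. It can fail when a phase is defined by the exact vanishing of an observable. Very improbable configurations may then remove the phase altogether, and which configurations are available does depend on the distribution.

Massless Dirac fermions in three dimensions are a prominent example. Mean field and renormalization group calculations~\cite{Fradkin,Goswami} predict that the density of states (DOS) at the node vanishes up to a critical disorder strength $W_c$, where a semimetal (SM) gives way to a diffusive metal. Pixley, Goswami and Das Sarma~\cite{PGD} studied this quantum critical point (QCP) on a cubic lattice. They reported $z=1.46\pm0.05$ and $\nu$ between $0.9$ and $1.5$ for both box and Gaussian distributions. In their scaling theory
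$$\rho(E)\sim \delta^{-3(z-1)\nu}E^2\quad (W<W_c),$$
with $\delta=|W-W_c|/W_c$, while $\rho(E)\sim|E|^{3/z-1}$ at $W_c$. They also found, without an explanation, that potential, axial and mass disorder share the same $W_c$.

Nandkishore, Huse and Sondhi~\cite{NHS} argued that rare resonances produce a nonzero nodal DOS at any disorder strength, and later simulations found an avoided QCP~\cite{PHD1,WHDP}. This picture was contested in Ref.~\cite{BDA} and defended in Ref.~\cite{Pires}. Most recently, Wilson~\cite{Wilson} evaluated the instanton and its fluctuation determinant for a Weyl cone with Gaussian disorder and obtained a nonzero DOS. On the mathematical side, Hislop and M\"uller~\cite{HM}, following Wegner~\cite{Wegner}, proved that the DOS of the Anderson model is positive when the single site distribution has a density bounded from below. Ziegler and Sinner~\cite{ZS} gave a related bound for Weyl fermions with continuous distributions.

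These bounds and calculations move a level through the node by varying a continuous random variable. If the potential takes only finitely many values, a finite region has finitely many configurations and nothing is left to vary. Reference~\cite{NHS} contains a heuristic estimate for two valued disorder, and simulations show that binary disorder makes the rounding extremely weak~\cite{PHD2}. To our knowledge, no proof has excluded the possibility that a discrete distribution restores the SM and its QCP.

In this work we exclude that possibility for the model of Ref.~\cite{PGD}. Our results are the following.
\begin{enumerate}
\item There is no SM phase for \emph{any} distribution of the potential other than a constant (Theorem~\ref{thm1}). The distribution may be discrete, singular, asymmetric or heavy tailed. The scaling theory above therefore cannot hold down to zero energy for any of them.

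\item For symmetric binary disorder $\pm W$, the DOS fails to vanish uniformly faster than $|E|$ on every interval of strengths below $\sqrt3$ times the hopping, where a gap opens. On such an interval the averaged specific heat is not $o(T^2)$.

\item For an alloy of two species and \emph{every} $W>0$, the DOS at charge neutrality is strictly positive for almost every concentration (Theorem~\ref{thm2}). For a weak binary alloy it is at least $e^{-C/W^3}$, apart from an exponentially small set of concentrations.

\item The concentrations at which the neutral system can have a dynamical exponent $z<3$ form a set of Hausdorff dimension at most $z/3$.
\end{enumerate}
Both proofs start from the idea of Refs.~\cite{Wegner,HM}, that changing the potential in a large cube moves more levels than its boundary can hold back. The new step is to replace the missing continuous random variable by a parameter of the phase diagram, the strength in Theorem~\ref{thm1} and the concentration in Theorem~\ref{thm2}.

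Section~\ref{sec:model} introduces the model and reduces the three types of disorder to one. Section~\ref{sec:noSM} rules out the SM phase, section~\ref{sec:neutral} treats the DOS at neutrality, and section~\ref{sec:disc} discusses what remains open. Two estimates for a single cube are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Lattice model and its reduction}
\label{sec:model}
With unit hopping, the Hamiltonian of Ref.~\cite{PGD} is
\begin{equation}
H=\frac12\sum_{\br,j}\left(i\psi_\br^\dagger\alpha_j\psi_{\br+{\bf e}_j}+{\rm H.c.}\right)+W\sum_\br u_\br\psi_\br^\dagger A\psi_\br .
\label{ham}
\end{equation}
Here $A=1$, $\gamma_5$ or $\beta$ for potential, axial or mass disorder. The Dirac matrices $\alpha_j$ and $\beta$ anticommute with one another, and $\gamma_5$ commutes with the $\alpha_j$. The $u_\br$ are independent with a common distribution $P$. We assume only that $P$ is not concentrated at a single point. For binary disorder, $u_\br=+1$ with probability $p$ and $u_\br=-1$ otherwise.

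Write $\psi_\br=U_\br\phi_\br$ with $U_\br=\alpha_1^{r_1}\alpha_2^{r_2}\alpha_3^{r_3}$. This is the spin diagonalization of lattice gauge theory~\cite{KS}, and for potential disorder the resulting scalar model is noted in Ref.~\cite{PW}. The Dirac algebra gives
\begin{gather*}
U_\br^\dagger\alpha_jU_{\br+{\bf e}_j}=s_j(\br)\equiv(-1)^{r_1+\dots+r_{j-1}},\\
U_\br^\dagger\gamma_5U_\br=\gamma_5,\qquad U_\br^\dagger\beta U_\br=(-1)^{r_1+r_2+r_3}\beta .
\end{gather*}
In a basis that diagonalizes $A$, Eq.~(\ref{ham}) splits into four scalar operators of the form
\begin{equation}
H_W=D+Wu,\quad (D\phi)_\br=\frac i2\sum_j s_j(\br)(\phi_{\br+{\bf e}_j}-\phi_{\br-{\bf e}_j}).
\end{equation}
For axial and mass disorder, $u_\br$ is replaced by $\pm u_\br$ and $\pm(-1)^{r_1+r_2+r_3}u_\br$ respectively. When $P$ is symmetric these signs do not change the joint distribution. The three averaged densities of states then agree at every $E$ and $W$, which explains the coincidence found in Ref.~\cite{PGD}. We claim no novelty for this elementary reduction. From now on we study $H_W$, which covers potential disorder for any $P$ and all three types for symmetric $P$.

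A discrete distribution need not produce a DOS that is a function, so we work with the integrated DOS
$$N_W(E)=\Av\,\langle\br|\Theta(E-H_W)|\br\rangle ,$$
where $\Av$ is the disorder average. It is independent of $\br$ because the ensemble in Eq.~(\ref{ham}) is translation invariant. We use three standard facts.

(i) The spectrum of $D$ is symmetric and $D^2=\sum_j\sin^2k_j$. Thus $\|D\|=\sqrt3$, and the clean function $N_0$ is continuous and strictly increasing on $[-\sqrt3,\sqrt3]$, with $N_0(-E)=1-N_0(E)$.

(ii) $N_W(E)$ is the limit of the mean number of eigenvalues $\le E$ per site in large boxes $\Omega$ with open boundaries~\cite{PF}. It is continuous in $E$ for every $P$. The proof of continuity in Ref.~\cite{DS} applies here, because a solution of the eigenvalue equation in a cube of side $L$ is fixed by its values on $O(L^2)$ sites.

(iii) By the min-max principle, a perturbation of norm $y$ moves each eigenvalue by at most $y$. A perturbation of rank $m$ changes the number of eigenvalues below any energy by at most $m$.

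Asymmetric disorder displaces the node. We therefore call a \emph{nodal line} any locally Lipschitz function $E_D(W)$ on an interval $(0,W_c)$ with $E_D\to0$ as $W\to0$. For symmetric $P$ the natural choice is $E_D=0$. The number of states near this line is
\begin{equation}
n_W(\eta)=N_W(E_D+\eta)-N_W(E_D-\eta).
\end{equation}
We say that there is an \emph{SM phase} if, on some nodal line,
\begin{equation}
n_W(\eta)\le A_0(W)\,\eta^{\gamma}\quad\text{for all }\eta>0,
\label{SM}
\end{equation}
with $\gamma>2$ and $A_0$ locally integrable in $W$. This is weaker than the scaling theory of Ref.~\cite{PGD}, in which $\gamma=3$ and $A_0$ is locally bounded below $W_c$.

\section{Absence of the semimetal phase}
\label{sec:noSM}
Our basic quantity is
\begin{equation}
\chi_W(\eta)=\int\frac{dN_W(E)}{(E-E_D)^2+\eta^2}=\int_0^\infty\frac{2y\,n_W(y)\,dy}{(y^2+\eta^2)^2}.
\label{chi}
\end{equation}
The nodal DOS with Lorentzian broadening $\eta$ is $\eta\chi_W/\pi$. In an SM phase, $\chi_W$ stays bounded as $\eta\to0$.

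\begin{theorem}
\label{thm1}
Let $a<b$ belong to the support of $P$, and let $E_D(W)$ be any Lipschitz function on $I=[W_1,W_2]$, with $W_1>0$. Define
\begin{equation}
\Phi(W)=N_0(E_D-Wa)-N_0(E_D-Wb).
\end{equation}
If $\Phi(W_1)\ne\Phi(W_2)$, there are $c>0$ and $\eta_1>0$ such that
\begin{equation}
\int_I\chi_W(\eta)\,dW\ge c\ln\frac{\eta_1}{\eta}\qquad(0<\eta<\eta_1).
\label{main1}
\end{equation}
\end{theorem}
The hypothesis involves only the clean band structure. We check it in section~\ref{sec:cons}, after giving the proof.

\subsection{Method}
We compare two samples that differ only inside a cube. As $W$ varies, their relative scattering phase must wind, and this costs spectral weight at $E_D$. The difficulty is that $W$ also changes the whole environment of the cube. All estimates will therefore be uniform in that environment.

To avoid assumptions on the tails of $P$, we vary the hopping in place of the potential. Put $\tau=1/W$, which ranges over $J=[1/W_2,1/W_1]$, and
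\begin{equation}
h_\tau=\frac{H_W-E_D}{W}=\tau D+u-e(\tau),
\end{equation}
with $e(\tau)=\tau E_D(1/\tau)$. If $K$ is $\sqrt3$ plus the Lipschitz constant of $e$, then for every potential
\begin{equation}
\|h_\tau-h_{\tau'}\|\le K|\tau-\tau'| .
\label{lip}
\end{equation}

Work in a finite box $\Omega$ that contains a cube $B$ of side $R$. Let $u^a$ and $u^b$ be two potentials that agree outside $B$, where they are arbitrary. Inside $B$ we require
\begin{equation}
|u^a_\br-a|\le\epsilon,\qquad|u^b_\br-b|\le\epsilon ,
\label{fill}
\end{equation}
with $0<\epsilon<(b-a)/4$. The difference $\Delta=u^b-u^a$ then satisfies $0<\Delta_\br\le2(b-a)$ on $B$. Denote the two Hamiltonians by $h^a_\tau$ and $h^b_\tau$. For $s>0$ define the smoothed spectral shift
\begin{gather}
S(\tau,s)=\Tr f_s(h^a_\tau)-\Tr f_s(h^b_\tau),\\
f_s(y)=\frac12-\frac1\pi\arctan\frac ys .\nonumber
\end{gather}

\begin{lemma}
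\label{lem1}
There are $\epsilon$, $R$ and $0<s_0\le K|J|/2$ with the following property. For every $\Omega\supset B$, every such pair of potentials and every $0<s\le s_0$, there is a $\tau_s\in J$ with $S(\tau_s,s)\in\mathbb Z+\frac12$.
\end{lemma}
The proof is in Appendix~\ref{app:A}. We fix these parameters from now on.

\subsection{From the phase shift to the density of states}
Let $G^{a}=(h^a_\tau-is)^{-1}$ and $G^{b}=(h^b_\tau-is)^{-1}$, and put
\begin{equation}
w(\tau,s)=\sum_{\br\in B}\Delta_\br\left(\|G^a|\br\rangle\|^2+\|G^b|\br\rangle\|^2\right).
\end{equation}
By the spectral theorem, $w$ is a nonincreasing function of $s$. The resolvent identity shows that the following two matrices on $B$ are inverse to each other:
$$M=1+\Delta^{1/2}G^a\Delta^{1/2},\qquad M^{-1}=1-\Delta^{1/2}G^b\Delta^{1/2}.$$
Since $\im G=sG^\dagger G$, we have $\im M>0$ and
\begin{equation}
s\,w=\im\Tr(M-M^{-1}).
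\end{equation}
Moreover $\det M=\det(h^b_\tau-is)/\det(h^a_\tau-is)$, the perturbation determinant of Krein~\cite{BY}. Because $\arg(y-is)=-\pi f_s(y)$, its phase is $\pi S$ modulo $2\pi$.

Write the eigenvalues of $M$ as $m_ke^{i\varphi_k}$, with $m_k>0$ and $0<\varphi_k<\pi$. Using $|\sin(x+y)|\le|\sin x|+|\sin y|$, we obtain
\begin{equation}
s\,w=\sum_k\left(m_k+\frac1{m_k}\right)\sin\varphi_k\ge2|\sin\pi S| .
\label{phase}
\end{equation}
Lemma~\ref{lem1} now gives $w(\tau_s,s)\ge2/s$.

This bound persists on a neighborhood of $\tau_s$. If $|\tau-\tau_s|\le s/K$, then Eq.~(\ref{lip}) and the identity
$$G_{\tau_s}=G_\tau-G_{\tau_s}(h_{\tau_s}-h_\tau)G_\tau$$
give $\|G_{\tau_s}|\br\rangle\|\le2\|G_\tau|\br\rangle\|$ for both potentials. Hence $w(\tau,s)\ge1/(2s)$. At least one side of this neighborhood lies in $J$, since $s/K\le|J|/2$. Monotonicity in the broadening then yields, for all $\eta\le s\le s_0$,
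\begin{equation}
\left|\left\{\tau\in J:\ w(\tau,\eta)\ge\frac1{2s}\right\}\right|\ge\frac sK .
\end{equation}
Every scale between $\eta$ and $s_0$ thus constrains the distribution of the single function $w(\cdot,\eta)$. Integrating over its level sets,
\begin{equation}
\int_Jw(\tau,\eta)\,d\tau\ge\int_\eta^{s_0}\frac sK\,\frac{ds}{2s^2}=\frac1{2K}\ln\frac{s_0}\eta .
\label{log}
\end{equation}

It remains to average over disorder. For any potential $u$ define
$$X(u)=\int_Jd\tau\sum_{\br\in B}\|(h_\tau-i\eta)^{-1}|\br\rangle\|^2 .$$
Equation~(\ref{log}) implies
$$X(u^a)+X(u^b)\ge Y\equiv\frac{\ln(s_0/\eta)}{4K(b-a)} .$$
Fix the potential outside $B$. Then $X\ge Y/2$ either for all $u^a$ obeying Eq.~(\ref{fill}) or for all such $u^b$, since otherwise some pair would violate the last inequality. Each of the two families has probability at least $r_0^{R^3}$, where
$$r_0=\min_{x=a,b}P\left([x-\epsilon,x+\epsilon]\right)>0 .$$
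Therefore $\Av X\ge r_0^{R^3}Y/2$.

Now let $\Omega\to\mathbb Z^3$. The resolvents converge strongly and are bounded by $1/\eta$, so the inequality survives. In infinite volume
$$\Av\|(h_\tau-i\eta)^{-1}|\br\rangle\|^2=W^2\chi_W(W\eta)\le W^2\chi_W(W_1\eta),$$
and $|d\tau|=dW/W^2$. We arrive at Eq.~(\ref{main1}) with
\begin{equation}
c=\frac{r_0^{R^3}}{8K(b-a)R^3},\qquad\eta_1=W_1s_0 .
\label{const}
\end{equation}
This proves Theorem~\ref{thm1}.

\subsection{Consequences for scaling}
\label{sec:cons}
Let $\bar n(\eta)=\int_In_W(\eta)\,dW$. If $\bar n(y)\le A_1y^2$ for small $y$, Eq.~(\ref{chi}) bounds the left side of Eq.~(\ref{main1}) by $2A_1\ln(1/\eta)+O(1)$. The theorem therefore gives
\begin{equation}
\limsup_{\eta\to0}\frac{\bar n(\eta)}{\eta^2}\ge\frac c2>0 .
\label{count}
\end{equation}

\subsubsection{Arbitrary distributions}
Take any $P$, any nodal line, and any $a<b$ in the support of $P$. For small $W_2$, both arguments of $N_0$ in $\Phi(W_2)$ lie inside the band, so $\Phi(W_2)>0$. Uniform continuity of $N_0$ gives $\Phi(W_1)\to0$ as $W_1\to0$. Hence Theorem~\ref{thm1} applies to some closed interval inside $(0,W_c)$, and Eq.~(\ref{count}) contradicts Eq.~(\ref{SM}). \emph{No nonconstant distribution has an SM phase.}

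\subsubsection{Symmetric distributions}
For symmetric $P$, take $E_D=0$ and $a=-b$. Then $\Phi(W)=2N_0(Wb)-1$, and the theorem applies to \emph{every} interval with $W_1b<\sqrt3$, however short. For binary disorder this is the full range $W<\sqrt3$. For $W>\sqrt3$ there is a gap at $E=0$, so the range is optimal. In particular, a uniform bound $n_W(\eta)\le A_1\eta^{3/z}$ with $z<3/2$ holds on no subinterval.

There is also a statement without averaging. For each integer $k$, consider the set of $W\in(0,\sqrt3/b)$ such that $n_W(\eta)\le k\eta^{2+1/k}$ for all $\eta\le1$. It is relatively closed, since $n_W(\eta)$ is continuous in $W$ by Eq.~(\ref{lip}) and facts (ii) and (iii). By Eq.~(\ref{count}) it contains no interval. Baire's theorem shows that for a dense $G_\delta$ set of strengths, $n_W(\eta)$ is not $O(\eta^\gamma)$ for any $\gamma>2$.

\subsubsection{Specific heat}
At fixed chemical potential $E_D$, the specific heat is
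$$C_V(T)=\int dN_W(E)\,\frac{x^2}{\cosh^2x},\qquad x=\frac{E-E_D}{2T}.$$
The integrand exceeds $1/6$ for $\frac12\le|x|\le1$, so $6C_V(T)\ge n_W(2T)-n_W(T)$. If $\int_IC_V\,dW$ were $o(T^2)$, summing over $T=2^{-k}\eta$ with $k\ge1$ would give $\bar n(\eta)=o(\eta^2)$. Thus
\begin{equation}
\limsup_{T\to0}\frac1{T^2}\int_IC_V(T)\,dW>0 .
\end{equation}
The $T^3$ law that identifies the SM in Ref.~\cite{PGD} cannot hold uniformly on $I$.

\section{Density of states at charge neutrality}
\label{sec:neutral}
We now fix $W$ and vary the composition. Let $P_-\ne P_+$ be two distributions such that the support of $P_-$ lies to the left of that of $P_+$, with a common endpoint allowed. Consider the alloy
$$P_p=(1-p)P_-+pP_+ .$$
Binary disorder is the simplest case. Every nonconstant distribution belongs to such a family, as one sees by cutting it into a lower and an upper part.

Write $N(E,p)$ for the integrated DOS. The Fermi level $\mu(p)$ of the undoped system is the smallest solution of $N(\mu,p)=\frac12$. Since $N$ is nonincreasing in $p$, the function $\mu$ is nondecreasing. We define the DOS at the Fermi level conservatively, by
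\begin{equation}
\rho_F(p)=\min_\pm\ \liminf_{\eta\downarrow0}\frac{|N(\mu(p)\pm\eta,p)-\frac12|}{\eta}.
\end{equation}
This is the usual DOS, or compressibility, whenever the derivative exists.

\begin{theorem}
\label{thm2}
For every $W>0$ there are an integer $R$ and a number $r_1>0$, independent of $p$, such that
\begin{equation}
\int_0^1\frac{\sigma(p)}{\rho_F(p)}\,dp\le\mu(1)-\mu(0)<\infty ,
\label{main2}
\end{equation}
where $\sigma(p)=R^{-3}[r_1\min(p,1-p)]^{R^3}$. In particular $\rho_F(p)>0$ for almost every $p$. For binary disorder the right side is $2W$, and one can take $r_1=1$ and $R\le C/\min(W,1)$, with $C$ an absolute constant.
\end{theorem}

\subsection{Response to the concentration}
Let $F$ be the number of eigenvalues $\le E$ of $H_W$ in a box $\Omega$. The following estimate is proved in Appendix~\ref{app:B}.

\begin{lemma}
\label{lem2}
There is an absolute constant $C_0$ with the following property. Let $a<b$, $g=W(b-a)/2$ and $Wa-1\le E\le Wb+1$. Let $B\subset\Omega$ be a cube of side $R>C_0/\min(g,\frac12)$. Whatever the potential outside $B$, raising $u$ from $a$ to $b$ on all of $B$ lowers $F$ by at least one.
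\end{lemma}

Choose $a<b$ such that
\begin{gather*}
r_1\equiv P_-((-\infty,a])\,P_+([b,\infty))>0,\\
Wa-1\le\mu(0)\le\mu(1)\le Wb+1 .
\end{gather*}
Such a choice exists. If $P_-$ is unbounded below, take $a$ sufficiently negative. Otherwise let $a_0$ be the bottom of its support. Then $N(E,0)\le N_0(E-Wa_0)$, so $\mu(0)\ge Wa_0$, and we take $a$ just above $a_0$. The choice of $b$ is analogous. For binary disorder take $a=-1$ and $b=1$, and note that $\mu(0)=-W$ and $\mu(1)=W$. Let $R$ be the smallest integer allowed by Lemma~\ref{lem2}.

To generate $P_p$, draw at each site two independent values $u^\pm_\br$ from $P_\pm$. An independent label selects $u_\br^+$ with probability $p$ and $u_\br^-$ otherwise. Let $F_\br$ be the decrease of $F$ when the label at $\br$ is changed from $-$ to $+$. Since $u^-_\br\le u^+_\br$, this is a nonnegative integer. Differentiating the product measure gives the Margulis--Russo formula~\cite{Russo},
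\begin{equation}
-\frac{d}{dp}\Av F=\sum_{\br\in\Omega}\Av F_\br .
\end{equation}

Take $E\in[\mu(0),\mu(1)]$ and a cube $B$ of side $R$, and fix all variables outside $B$. With probability $r_1^{R^3}$ we have $u^-_\br\le a$ and $u^+_\br\ge b$ throughout $B$. On this event, Lemma~\ref{lem2} and monotonicity show that changing all labels in $B$ from $-$ to $+$ lowers $F$.

Change the labels one at a time. At some step $F$ drops, so there is a site $\br\in B$ and a pattern of the other labels in $B$ for which $F_\br\ge1$. This pattern has probability at least $\min(p,1-p)^{R^3}$. Therefore
$$\sum_{\br\in B}\Av F_\br\ge R^3\sigma(p).$$
We tile $\Omega$ with such cubes, integrate over $p$, and take the thermodynamic limit. For $p<p'$ and $E\in[\mu(0),\mu(1)]$ the result is
\begin{equation}
N(E,p)-N(E,p')\ge\int_p^{p'}\sigma(x)\,dx .
\label{response}
\end{equation}

\subsection{Positivity at the Fermi level}
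Set $p'=p+h$ and $E=\mu(p+h)$ in Eq.~(\ref{response}). Since $N(\mu(p+h),p+h)=\frac12$, we find
\begin{equation}
N(\mu(p+h),p)-\frac12\ge\int_p^{p+h}\sigma(x)\,dx .
\label{key}
\end{equation}
At concentration $p$, a number of states of order $h$ therefore lies between $\mu(p)$ and $\mu(p+h)$.

By Lebesgue's theorem, the monotone function $\mu$ has a finite derivative almost everywhere, and $\int_0^1\mu'dp\le\mu(1)-\mu(0)$. At a point of differentiability choose any $m>\mu'(p)$. For small $h$ we have $\mu(p+h)\le\mu(p)+mh$. With $\eta=mh$, Eq.~(\ref{key}) becomes
$$N(\mu(p)+\eta,p)-\frac12\ge\left[\sigma(p)+o(1)\right]\frac\eta m .$$
Applying Eq.~(\ref{response}) to the pair $p-h,\,p$ at $E=\mu(p-h)$ gives the same bound below the Fermi level. Letting $m\downarrow\mu'(p)$, we conclude that $\sigma(p)/\rho_F(p)\le\mu'(p)$. Integration proves Theorem~\ref{thm2}.

For binary disorder with $W\le\frac12$, Markov's inequality applied to Eq.~(\ref{main2}) gives
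\begin{equation}
\rho_F(p)\ge e^{-C'/W^3}
\end{equation}
for all $p\in[\frac14,\frac34]$ outside a set of measure at most $e^{-1/W^3}$. Here $C'$ is an absolute constant.

The words ``almost every'' cannot be dropped from the theorem. For binary disorder with $W>\sqrt3$, the interval $|E|<W-\sqrt3$ is a gap in which $N=1-p$. Thus $\rho_F(\frac12)=0$.

\subsection{Exceptional concentrations and displaced nodes}
Suppose that $N(\mu(p)+\eta,p)-\frac12=O(\eta^\gamma)$ at some $p\in(0,1)$, with $\gamma=3/z>1$. Then $p$ belongs to one of the sets $Z_k$ of concentrations in $[1/k,1-1/k]$ for which this difference is at most $k\eta^\gamma$ for all $\eta>0$. On $Z_k$, Eq.~(\ref{key}) gives
$$\mu(p+h)-\mu(p)\ge c_kh^{1/\gamma}\qquad(0<h\le1/2k)$$
with $c_k>0$. The total increase of $\mu$ is finite, so a subset of $Z_k$ with spacing at least $h$ has $O(h^{-1/\gamma})$ points. Hence $\bigcup_kZ_k$ has Hausdorff dimension at most $1/\gamma=z/3$. For the Dirac law, $z=1$, the bound is $1/3$.

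One might worry that Theorem~\ref{thm2} only describes a Fermi level that has moved away from a surviving node. The usual argument that a gap keeps its filling rules this out. Suppose that $n_W(\eta)=o(\eta)$ at every point of a nodal line, with no assumption on the rate. Let $\mathcal F(W)=N_W(E_D(W))$ be the filling along the line. By Eq.~(\ref{lip}) and fact (iii), for $W'$ near $W$,
$$|\mathcal F(W')-\mathcal F(W)|\le n_W\left(WK|\tau-\tau'|\right)=o(|W'-W|).$$
So $\mathcal F$ has zero derivative everywhere and is constant.

As $W\to0$, the sites with $|u_\br|>W^{-1/2}$ have vanishing density, and the remaining potential has norm at most $W^{1/2}$. Fact (iii) then gives $\mathcal F=N_0(0)=\frac12$. The nodal line is therefore pinned at half filling.

For almost every $p$, Theorem~\ref{thm2} gives $\rho_F>0$ at all rational $W$ simultaneously. At those strengths half filling determines the energy uniquely, so $E_D=\mu$, contradicting $n_W(\eta)=o(\eta)$. \emph{For almost every concentration there is no nodal line on which the DOS vanishes, at any rate.}

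\section{Discussion and Conclusion}
\label{sec:disc}
The scaling theory of Ref.~\cite{PGD} describes a QCP at the end of a stable SM phase. We have shown that this phase is absent for every nonconstant single site distribution, including the binary one that minimizes the visible rounding in Ref.~\cite{PHD2}. For a generic alloy composition, the order parameter of the proposed transition is already positive at any given disorder strength. The exponents and scaling functions of Ref.~\cite{PGD} can still describe a crossover. Our constants are exponentially small in the volume of the cube, so there is no conflict with scaling observed over a finite energy window.

The proof of Theorem~\ref{thm1} uses independence only to bound the probability of the two fillings in Eq.~(\ref{fill}). It applies to any stationary random potential for which, given the potential outside a cube, both fillings almost surely have positive conditional probability. One replaces $r_0^{R^3}$ by the mean of the smaller of these probabilities. Quasiperiodic potentials violate this condition, which is consistent with the stable semimetals found for them~\cite{PWHG,Mastropietro}.

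Finally, we state what has not been proved. Theorem~\ref{thm2} gives a positive DOS, but it does not locate the exceptional concentrations, and $p=\frac12$ could be one of them. For exactly symmetric binary disorder we have only Theorem~\ref{thm1}. It excludes the SM phase, but it involves an average over $W$ and gives the power $\eta^2$, where a positive nodal DOS would give $\eta$. Whether $\rho(0)>0$ at each $W<\sqrt3$ in that case remains open. Neither theorem says whether the states at the Fermi level are diffusive or localized.

\appendix

\section{Winding of the spectral shift}
\label{app:A}
Here we prove Lemma~\ref{lem1}. The function $f_s$ decreases from $1$ to $0$, so $\Tr f_s(h)$ is an average of eigenvalue counting functions. By fact (iii), a perturbation of rank $m$ changes it by at most $m$.

Remove the bonds that join $B$ to the rest of $\Omega$. There are at most $6R^2$ of them, so the rank is at most $12R^2$. After this cut, the exterior contributions to the two traces cancel. Thus $S$ differs by at most $24R^2$ from its value for the isolated cube, whatever the exterior potential.

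Let $N_B$ be the counting function per site of $D$ restricted to $B$. From $\arctan x\le x$ for $x\ge0$,
$$\mathbf 1_{\{y\le-\epsilon\}}-\frac s{\pi\epsilon}\le f_s(y)\le\mathbf 1_{\{y\le\epsilon\}}+\frac s{\pi\epsilon}.$$
Together with Eq.~(\ref{fill}), this shows that for the isolated cube $R^{-3}\Tr f_s(h^a_\tau)$ lies between the two numbers
$$N_B\!\left(\frac{e(\tau)-a\pm2\epsilon}{\tau}\right)\pm\frac s{\pi\epsilon}.$$
The same holds with $b$ in place of $a$. Note that $[e(\tau)-a]/\tau=E_D-Wa$. If $\omega_0$ denotes the modulus of continuity of $N_0$, it follows that
\begin{eqnarray}
\left|\frac{S(\tau,s)}{R^3}-\Phi(W)\right|&\le&\frac{24}R+2\sup_E|N_B-N_0|\nonumber\\
&&+\,2\omega_0(2\epsilon W_2)+\frac{2s}{\pi\epsilon}.
\end{eqnarray}
Since $N_0$ is continuous, $N_B\to N_0$ uniformly as $R\to\infty$.

Let $\Phi_0=|\Phi(W_1)-\Phi(W_2)|>0$. Choose $\epsilon$ small, then $R$ large and $s_0$ small, so that the right side is at most $\Phi_0/4$ for $s\le s_0$ and $R^3\Phi_0\ge2$. The values of $S$ at the two ends of $J$ then differ by at least $R^3\Phi_0/2\ge1$. As $S$ is continuous in $\tau$, it takes a value in $\mathbb Z+\frac12$.

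\section{Level crossing in a cube}
\label{app:B}
Here we prove Lemma~\ref{lem2}. Put $x=E-W(a+b)/2$, so that $|x|\le g+1$. Let $E_0$ be the point of $[-\sqrt3,\sqrt3]$ nearest to $x$. Then
$$|x-E_0|\le\max(0,g+1-\sqrt3)\le g-\min(g,\tfrac12).$$
The operator $D$ has period two, so there is a Bloch wave $\psi$ with $D\psi=E_0\psi$ whose modulus has period two.

For $R$ larger than an absolute constant, take a cutoff $\vartheta$ that vanishes outside $B$ and on its outer layer, equals one on the central half of $B$, and changes by $O(1/R)$ across each bond. Let $\phi=\vartheta\psi$. The vector $(D-E_0)\phi=[D,\vartheta]\psi$ is supported in $B$. By the periodicity of $|\psi|$, its norm is at most $(C_0/R)\|\phi\|$ for an absolute constant $C_0$. Our condition on $R$ then gives
\begin{equation}
\|(D-x)\phi\|<g\|\phi\| .
\label{quasi}
\end{equation}

Let $H(v)$ be the Hamiltonian in $\Omega$ with potential $W(a+b)/2+v$ on $B$ and the given potential elsewhere. We must compare $v=-g$ with $v=g$. Suppose first that $E$ is not an eigenvalue of $H(0)$. Following the Birman--Schwinger method, let $Q$ be the restriction of $[H(0)-E]^{-1}$ to $B$.

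Both $\phi$ and $[H(0)-E]\phi=(D-x)\phi$ are supported in $B$, and $Q$ maps the second vector to the first. By Eq.~(\ref{quasi}), the Hermitian matrix $Q$ has an eigenvalue $q$ with $|q|>1/g$. Therefore
$$\det[H(v)-E]=\det[H(0)-E]\,\det(1+vQ)$$
vanishes at $v=-1/q\in(-g,g)$.

The ordered eigenvalues of $H(v)$ are continuous and nondecreasing in $v$. None equals $E$ on an interval, because the determinant is a nonzero polynomial in $v$. Hence one of them is below $E$ at $v=-g$ and above $E$ at $v=g$. No eigenvalue crosses downward, so $F$ drops by at least one.

If $E$ is an eigenvalue of $H(0)$, apply this argument at slightly larger energies, where the strict inequality~(\ref{quasi}) still holds. The conclusion follows because $F$ is right continuous in $E$.

\end{document}
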